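\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}
\title{Exact Simultaneous Inference for High-Dimensional $U$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A test based on a high-dimensional Gaussian approximation has its nominal size only in the limit, and for a nearly degenerate $U$-statistic it may not have it even then. We show that the size error can be removed altogether, at no first-order cost in power. For a vector of $U$-statistics of any order, with bounded index-dependent kernels and independent but not identically distributed observations, we construct a randomized test whose rejection probability equals $\alpha$ under every distribution that centers the kernels. This holds for every sample size and dimension, with no condition on degeneracy, spectrum, correlation or symmetry. Under conditions that give a Gaussian approximation, whichever Hoeffding components dominate, the test is asymptotically equivalent to the infeasible max test that knows the covariance matrix. Outside these conditions it keeps its exact size and has an explicit detection boundary. We apply the result to regression with many weak instruments, to the nonparametric Behrens--Fisher problem and to exchangeable arrays.
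\end{abstract}

\section{Introduction}

Simultaneous inference on many parameters usually starts from the maximum of standardized statistics and compares it with a quantile of a Gaussian maximum. Since \cite{CCK13}, a central question has been how far the size of this test is from its nominal value $\alpha$. For sums of independent vectors the error is now known to be of order $n^{-1/2}$ up to logarithms, for arbitrary covariance matrices \cite{CCKK26,LM26}. This power of $n$ cannot be improved for Gaussian critical values, even in one dimension. Iterating the bootstrap gains further powers of $n$ under additional conditions \cite{HM88,Ko24}.

Less is known for $U$-statistics. Imai and Koike \cite{IK25} obtained Gaussian approximations that do not require any Hoeffding component to dominate. Imai \cite{Im25}, the starting point of this paper, extended the second-order theory to independent but not identically distributed (i.n.i.d.) observations and index-dependent kernels. That framework covers many-instrument statistics, two-sample statistics and two-way clustering. Its error bounds are of order $n^{-1/4}$ at best, and feasible critical values for many-instrument regression and two-sample problems are left there for future work.

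There is also an obstacle that a better rate would not remove. When a quadratic component of low effective rank is not negligible, the limit is not Gaussian; see \cite{CH26} for the high-dimensional canonical case. If the degree of degeneracy is unknown, the sampling distribution cannot in general be estimated uniformly consistently \cite{Me21}. Procedures designed for unknown degeneracy, such as \cite{Le26,Me21,SDL24}, have asymptotic guarantees.

This paper shows that neither the approximation error nor this obstacle has to affect the size. For bounded kernels of any order $r$ we construct a test $\varphi$ with three properties.
\begin{enumerate}
\item[(a)] $\E\varphi=\alpha$ whenever the kernels are centered. The identity holds for every $n$, every dimension $p$ and all distributions of the observations (Theorem \ref{thm:size}).
\item[(b)] If a spectral measure of sensitivity is smaller than the standard deviation by a power of $\log(np)$, and a mild variance condition holds, then $\varphi$ agrees with the infeasible Gaussian max test with probability tending to one. This holds under the null and under local alternatives (Theorem \ref{thm:eff}).
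\item[(c)] Without these conditions, $\varphi$ detects every mean that exceeds the jackknife scale plus the sensitivity by a power of $\log(np)$ (Theorem \ref{thm:power}).
\end{enumerate}
Inverting the test gives confidence sets with coverage exactly $1-\alpha$. For weighted means of bounded kernels we show that they are asymptotically the oracle Gaussian rectangles. We are not aware of an earlier test with both (a) and (b) even for the one-dimensional two-sample hypothesis $\pr(X<Y)=\pr(X>Y)$.

The closest finite-sample results are of two kinds. Studentized permutation tests for two-sample $U$-statistics are exact when the two distributions coincide, but only asymptotically valid under the hypothesis on the parameter \cite{CR16}. For the mean of a bounded scalar variable there are asymptotically efficient intervals with coverage at least $1-\alpha$ \cite{AM22,RW00}, and there are intervals based on betting \cite{VO25,WR24}. Betting uses a martingale. The partial sums of a $U$-statistic with unknown degeneracy do not form one.

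On the technical side, we use Stein's equation to define the test. If $T=\sum_S\psi_S$ and $T_{-S}$ omits all terms sharing an observation with $\psi_S$, then $\sum_S\psi_S\cdot g(T_{-S})$ has mean zero under the null, for every bounded $g$. This identity underlies Stein's method for decomposable sums \cite{BKR89}. Building similar tests from unbiased estimators of zero goes back to \cite{Wi58}, and leave-one-out estimators of zero appear in \cite{Ho77}. The hedging proof of the central limit theorem in \cite{SV01} is also related. We choose $g$ so that $\alpha$ plus this sum is close to a smoothed max test.

The difficulty is that the result must lie in $[0,1]$ for \emph{every} data set, while $g$ depends on an unknown covariance matrix. We show that the operator norm of one matrix controls all the errors, and that a random subsample gives a reliable upper bound on this norm whatever the data are (Theorem \ref{thm:cert}). The latter step resembles the use of local sensitivity in differential privacy \cite{DL09}. Averaging over subsamples then turns a bound that holds with high probability into one that always holds.

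\paragraph{Organization:} Section \ref{sec:setup} gives the framework and Section \ref{sec:main} the main results. Section \ref{sec:sub} states the subsampling inequalities. Sections \ref{sec:iv} and \ref{sec:two} contain applications, and Section \ref{sec:end} concludes. Supplementary Materials I and II contain the proofs.

\paragraph{Notations:} We write $[n]=\{1,\dots,n\}$ and $\one=(1,\dots,1)$. The Euclidean norm is $|\cdot|$, the largest absolute entry is $\|\cdot\|_\infty$, and the operator and Frobenius norms are $\|\cdot\|_\op$ and $\|\cdot\|_F$. For a random variable, $\|\cdot\|_q$ is the $L^q$ norm. Division and inequalities between vectors are coordinatewise. $\mathcal R_p$ is the class of rectangles in $\R^p$. The order $r\ge1$ and the level $\alpha\in(0,1)$ are fixed. Constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $r$ and $\alpha$.

\section{Setup}\label{sec:setup}

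\subsection{Notation and Setting}

Let $n\ge2$ and $\cS=\{S\subset[n]:1\le|S|\le r\}$. Let $(X_A)_{A\in\cS}$ be independent random elements, and put $\cG_I=\sigma(X_A:A\subset I)$ for $I\subset[n]$. For each $S\in\cS$ we observe a $\cG_S$-measurable vector $\psi_S\in\R^p$ with $|\psi_{S,j}|\le b_j$, where $b_j>0$ is known. The statistic and the null hypothesis are
\[
T=\sum_{S\in\cS}\psi_S,\qquad H_0:\ \E\psi_S=0\ \text{ for all }S\in\cS .
\]
Everything may depend on $n$. The leave-out statistic $T_{-S}=\sum_{S'\cap S=\emptyset}\psi_{S'}$ is $\cG_{[n]\setminus S}$-measurable, and $\psi_S$ is independent of $\cG_{[n]\setminus S}$. A test is a statistic $\varphi\in[0,1]$, the conditional probability of rejection. We describe one-sided tests. Two-sided tests are obtained by using $(\psi_S,-\psi_S)\in\R^{2p}$.

An \emph{array of order $k$} is a real family $a=(a_S)_{S\subset[n]}$ that vanishes for $|S|>k$. For $w\in\R^n$ and $B\subset[n]$ put $w_S=\prod_{i\in S}w_i$ and
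\[
a(w)=\sum_Sa_Sw_S,\qquad a^w=(a_Sw_S)_S,\qquad \bar a_B=\sum_{S\supset B}a_S,\qquad N(a)=\Big(\sum_{B\ne\emptyset}\bar a_B^2\Big)^{1/2}.
\]
Expanding the polynomial $a(w)$ at $\one$ gives
\begin{equation}\label{eq:taylor}
a(w)=\sum_B\bar a_B\prod_{i\in B}(w_i-1).
\end{equation}
The \emph{sensitivity} of an array of order $r$ is
\[
\beta(a)=\|M(a)\|_\op,\qquad M(a)=(\bar a_{A\cup B})_{A,B\in\cS}.
\]
Each coordinate $\psi_j=(\psi_{S,j})_S$ is an array of order $r$, with $\psi_\emptyset=0$. We write $N_j=N(\psi_j)$, which is a jackknife measure of scale, and $\beta_j=\beta(\psi_j)$. We also use
\begin{equation}\label{eq:Sigmahat}
\hat\Sigma=\sum_{S\cap S'\neq\emptyset}\psi_S\psi_{S'}^\top=\sum_{B\in\cS}(-1)^{|B|-1}\bar\psi_B\bar\psi_B^\top ,
\end{equation}
which is unbiased for $\Cov(T)$ under $H_0$.

\paragraph{Notations for Second-Order $U$-statistics:} If $r=2$ and $a$ is supported on pairs, let $\mathsf A=(a_{\{i,m\}})_{i,m}$, with zero diagonal. Lemma \ref{lem:alg} gives
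\begin{equation}\label{eq:order2}
\beta(a)\le\max_i\Big|\sum_{m\ne i}a_{\{i,m\}}\Big|+4\|\mathsf A\|_\op .
\end{equation}
The first term is the largest effect of one observation. The second measures the departure of the quadratic part from normality. They play the roles of the Lyapunov and contraction terms in \cite{Im25}.

\subsection{Weighted and Two-sample $U$-statistics and Exchangeable Arrays}

\begin{rmk}[$U$- and $V$-statistics]
Take $X_A$ constant for $|A|\ge2$ and $\psi_S=\psi_S((X_i)_{i\in S})$. This gives i.n.i.d.\ $U$-statistics with index-dependent kernels. Weights are absorbed in $\psi_S$. Several samples are pooled, with $\psi_S=0$ unless $S$ has the required number of indices from each. Centered diagonal terms of a $V$-statistic are kernels of lower order. If the nonzero kernels have a common mean, as for ordinary one- and two-sample statistics, then $H_0$ just says $\E T=0$.
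\end{rmk}

\begin{rmk}[Exchangeable arrays]
The variables $X_A$ with $|A|\ge2$ allow latent shocks attached to cells. By the Aldous--Hoover representation, the setting includes dissociated separately and jointly exchangeable arrays. For two-way clustering, $[n]$ is the disjoint union of the rows and columns.
\end{rmk}

\section{Main Results}\label{sec:main}

\subsection{Construction of the Test}

The only tuning parameter is a number
\begin{equation}\label{eq:L}
L\ge\max\{L_0,\log(np)\},
\end{equation}
where $L_0=L_0(r,\alpha)$ is a sufficiently large constant. Condition \eqref{eq:L} is in force throughout. Set
\[
\eta=L^{-2r-18},\qquad R=(L/\eta)^{2r+1},\qquad \Lambda=R^{2r+3},
\]
and define $\kappa=\kappa(r)$ by $L^\kappa=L^9\Lambda$.

A \emph{pilot} $I\subset[n]$ contains each index independently with probability $\eta$. We write $\pr_*$, $\E_*$ and $\|\cdot\|_{*,q}$ for probability, expectation and $L^q$ norm over $I$, with the data fixed. Define the mean-one weights
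\[
\xi_i=\frac{1\{i\in I\}}{\eta},\qquad w_i=\frac{1\{i\notin I\}}{1-\eta}.
\]
Let $\xi^B$ be $\xi$ with the coordinates in $B$ replaced by $1$. The test uses a bound on the sensitivity of the pilot after at most $r$ observations are added to it.

\begin{assumption}\label{as}
For each $I\subset[n]$ and $j\in[p]$, $\tilde\beta_j=\tilde\beta_j(I)$ is a finite $\cG_I$-measurable statistic such that, for every outcome,
$\tilde\beta_j\ge b_j$ and $\tilde\beta_j\ge\max_{|B|\le r}\beta(\psi_j^{\xi^B})$.
\end{assumption}

\begin{rmk}[The assumption can always be met]\label{rmk:choice}
If $|\psi_{S,j}|\le b_{S,j}$ and $b_j=\max_Sb_{S,j}$, Lemma \ref{lem:alg}(i) shows that one can take the constant
\begin{equation}\label{eq:const}
\tilde\beta_j=(2/\eta)^r\max_i\sum_{S\ni i}b_{S,j}.
\end{equation}
For known kernels one can instead maximize over the possible values of the added observations. This can be much smaller, as in Section \ref{sec:iv}. The choice affects only the power.
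\end{rmk}

Fix a smooth nondecreasing $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $x,y\in\R^p$ put
\[
H_y(x)=\chi\Big(L^{-1}\log\sum_{j}e^{L^2(x_j-y_j)}\Big),
\]
and write $H_c=H_{c\one}$ for $c\in\R$. This is the smooth maximum used in \cite{CCK13}. Since $\log p\le L$,
\begin{equation}\label{eq:H}
H_y(x)=1\ \text{ if }\max_j(x_j-y_j)\ge1/L,\qquad H_y(x)=0\ \text{ if }\max_j(x_j-y_j)\le-1/L .
\end{equation}
For each pilot, carry out three steps.

\emph{Step 1 (scales).} Compute the Horvitz--Thompson estimates of $\hat\Sigma$ and $N_j^2$,
\[
\tilde\Sigma=\sum_{S\cap S'\ne\emptyset}\xi_{S\cup S'}\psi_S\psi_{S'}^\top,\qquad
\tilde V_j=\sum_{S,S'}(2^{|S\cap S'|}-1)\xi_{S\cup S'}\psi_{S,j}\psi_{S',j},
\]
and put $s_j^0=\max\{(\tilde\Sigma_{jj})_+^{1/2},\,L^{-2}(\tilde V_j)_+^{1/2},\,\Lambda\tilde\beta_j\}$.

\emph{Step 2 (covariance).} Let $d$ be the $\|\cdot\|_\infty$-distance from $(\tilde\Sigma_{jl}/(s_j^0s_l^0))$ to the positive semidefinite cone. Put $\zeta=\max\{1,(L^7d)^{1/2}\}$ and $s=\zeta s^0$. Let $\Gamma$ be the positive semidefinite matrix nearest to $(\tilde\Sigma_{jl}/(s_js_l))$ in $\|\cdot\|_\infty$, breaking ties by least Frobenius norm. Then
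\begin{equation}\label{eq:Gamma}
\max_{j,l}|\Gamma_{jl}-\tilde\Sigma_{jl}/(s_js_l)|=d/\zeta^2\le L^{-7}.
\end{equation}

\emph{Step 3 (calibration).} With $Z_\Gamma\sim N(0,\Gamma)$, let $c$ be the smallest solution of $\E H_c(Z_\Gamma)=\alpha$. It exists by continuity, even if $\Gamma=0$. Put
\begin{equation}\label{eq:g}
g(x)=\int_0^1\E\,\nabla H_c\big(tx+\sqrt{1-t^2}\,Z_\Gamma\big)\,dt .
\end{equation}
In this step the expectations are over $Z_\Gamma$ only.

The objects $s,\Gamma,c,g$ are $\cG_I$-measurable. The test is
\begin{equation}\label{eq:test}
\varphi=\alpha+(1-L^{-1})\,\E_*\Psi,\qquad \Psi=\sum_{S\in\cS}w_S\,\frac{\psi_S}{s}\cdot g\Big(\frac{T_{-S}}{s}\Big).
\end{equation}

\subsection{Exact Size}

\begin{theorem}\label{thm:size}
Let Assumption \ref{as} hold.
\begin{enumerate}
\item[(i)] For every outcome, $0\le\varphi\le1$ and $|\varphi-\E_*H_c(T/s)|\le2/L$.
\item[(ii)] Under $H_0$, $\E\varphi=\alpha$. More generally, for arbitrary means,
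\begin{equation}\label{eq:robust}
|\E\varphi-\alpha|\le\sum_{S\in\cS}\max_j\frac{|\E\psi_{S,j}|}{b_j}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rmk}[Randomization]
Randomization cannot be avoided: if a point mass belongs to the null, an exact test must equal $\alpha$ at that point. The nonrandomized rule that rejects when $\varphi\ge1-L^{-1/4}$ has level at most $\alpha/(1-L^{-1/4})$ in every sample, by Markov's inequality. Under the conditions of Theorem \ref{thm:eff} it differs from the oracle test with probability $O(L^{-1/4})$.
\end{rmk}

\begin{rmk}[Boundedness]
Some restriction on the tails is necessary, already for a scalar mean \cite{BS56}. Unbounded centered kernels can be clipped at $\pm b_j$. Then \eqref{eq:robust} bounds the size error by the clipped tails alone. For sub-exponential kernels clipped at $n^\epsilon$ times their Orlicz norm, the error is at most $Cn^re^{-n^\epsilon}$.
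\end{rmk}

\subsection{Gaussian Approximation and Power}

Let $\sigma_j^2=\Var(T_j)$ and
\[
\tau_j=(\E N_j^2)^{1/2},\qquad \rho_j=\big(\E\E_*\tilde\beta_j^{2L}\big)^{1/(2L)},\qquad \omega_j=N(\E\psi_j).
\]
The quantity $\omega_j$ vanishes under $H_0$. For an ordinary $U$-statistic of i.i.d.\ data it is $O(|\E T_j|/\sqrt n)$. When all $\sigma_j>0$, let $Z\sim N(0,\Cov(T))$ and let $c^\circ$ be the $(1-\alpha)$-quantile of $\max_jZ_j/\sigma_j$. The oracle test is
\[
\varphi^\circ=1\Big\{\max_jT_j/\sigma_j>c^\circ\Big\}.
\]

\begin{theorem}\label{thm:eff}
Let Assumption \ref{as} hold, and suppose that
\begin{equation}\label{eq:reg}
\tau_j\le L\sigma_j\quad\text{and}\quad\rho_j+\omega_j\le L^{-\kappa}\sigma_j\qquad\text{for all }j\in[p].
\end{equation}
Then, whether or not $H_0$ holds,
\begin{align}
\sup_{A\in\mathcal R_p}|\pr(T-\E T\in A)-\pr(Z\in A)|&\lesssim L^{-1/2},\label{eq:clt}\\
\E|\varphi-\varphi^\circ|&\lesssim L^{-1/2}.\label{eq:eff}
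\end{align}
\end{theorem}

\begin{theorem}\label{thm:power}
Let Assumption \ref{as} hold. If $\E T_j\ge L^\kappa(\tau_j+\rho_j)$ for at least one $j$, then $\E\varphi\ge1-C/L$.
\end{theorem}

\begin{rmk}[Verification of the conditions]
Condition \eqref{eq:reg} does not restrict the correlations between coordinates or the relative sizes of the Hoeffding components. Its first part excludes heavy cancellation among the kernels. It holds under $H_0$ if $\Cov(\psi_{S,j},\psi_{S',j})\ge0$ for all $S,S'$, because then
\begin{equation}\label{eq:tau}
\tau_j^2=\sum_{S,S'}(2^{|S\cap S'|}-1)\Cov(\psi_{S,j},\psi_{S',j})\le2^r\sigma_j^2 .
\end{equation}
For uniformly bounded, uniformly non-degenerate kernels and i.i.d.\ data, \eqref{eq:const} makes $\rho_j/\sigma_j$ of order $\eta^{-r}n^{-1/2}$. So $L$, and hence $\log p$, may be a small power of $n$.
\end{rmk}

\section{Subsampling Inequalities}\label{sec:sub}

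The results of this section concern deterministic arrays, so they apply to every data set. The first controls upper deviations.

\begin{lemma}\label{lem:mom}
\begin{enumerate}
\item[(i)] Let $t_1,\dots,t_n$ be independent with $\E t_i=1$ and $|t_i-1|\le K$, where $K\ge1$. For an array $a$ of order $k$ and $q\ge2$, we have $\|a(t)-a(\one)\|_q\le(K\sqrt q)^kN(a)$.
\item[(ii)] For an array $a$ of order $r$,
\[
\|a(w)-a(\one)\|_{*,L}\lesssim L^{1+r/2}\{\sqrt\eta\,N(a)+\beta(a)\},\qquad \|N(a^w)\|_{*,L}\lesssim L^{r/2}N(a).
\]
\end{enumerate}
\end{lemma}

The second says that a pilot rarely hides a large sensitivity, once $r$ suitable observations are added to it.

\begin{theorem}\label{thm:cert}
For every array $a$ of order $r$ there is a set $B$ with $|B|\le r$ such that
\[
\pr_*\big\{\beta(a)>R^{2r+1}\beta(a^{\xi^B})\big\}\le L^{-L}.
\]
\end{theorem}

\section{Application of Weighted $U$-statistics}\label{sec:iv}

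Consider $p$ instrumental variable regressions, as in \cite{Chao12,Im25,MS22}, and condition on the instruments:
\[
Y_{ij}=X_{ij}\theta_j+u_{ij},\qquad X_{ij}=\gamma_{ij}+\varepsilon_{ij},\qquad \E u_{ij}=\E\varepsilon_{ij}=0 .
\]
Observations are independent over $i$, with arbitrary heteroskedasticity and arbitrary dependence over $j$. Let $\Pi_j$ be the orthogonal projection, of rank $K_j$, on the span of the instruments of equation $j$. The vector $(\gamma_{ij})_i$ lies in this span, and $\mu_j^2=\sum_i\gamma_{ij}^2$.

To test $\theta=\theta^0$, put $e_{ij}=Y_{ij}-X_{ij}\theta_j^0$ and $\Delta_j=\theta_j-\theta_j^0$. Suppose that $|X_{ij}|,|e_{ij}|\le1$ after a known rescaling. Take $r=2$, $b_j=2$, $\psi_{\{i\}}=0$ and
\begin{align*}
\psi_{\{i,m\},j}&=\Pi_{im,j}(X_{ij}e_{mj}+X_{mj}e_{ij}),\\
\tilde\beta_j&=\eta^{-2}\Big(12+\max_i\Big|\sum_{m\in I\setminus\{i\}}\Pi_{im,j}X_{mj}\Big|+\max_i\Big|\sum_{m\in I\setminus\{i\}}\Pi_{im,j}e_{mj}\Big|\Big).
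\end{align*}
Then $T_j$ is the estimating function of the jackknife instrumental variables estimator.

\begin{corollary}\label{cor:iv}
\begin{enumerate}
\item[(i)] If $\theta=\theta^0$, then $\E\varphi=\alpha$, whatever the values of $n$, $p$, $K_j$ and $\mu_j$.
\item[(ii)] Suppose that, for some $c_0>0$ and all $i,j$, we have $\Pi_{ii,j}\le1-c_0$, $|\Delta_j|\le1$, and the covariance matrix of $(X_{ij},e_{ij})$ has eigenvalues at least $c_0$. If $L$ exceeds a constant depending on $c_0$ and $\alpha$, and
\[
K_j+\mu_j^2\ge L^{3\kappa}\Big(1+\Delta_j^2\sum_i\gamma_{ij}^4\Big)\quad\text{for all }j,
\]
then $\E|\varphi-\varphi^\circ|\lesssim L^{-1/2}$.
\end{enumerate}
\end{corollary}

Part (i) includes a fixed number of weak or irrelevant instruments, where $T_j$ is not asymptotically normal. In part (ii), the ratio $K_j/\mu_j^2$ determines the dominant Hoeffding component. It is unrestricted and may differ across equations.

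\section{Application of Two-sample $U$-statistics}\label{sec:two}

Let $h_S\in[-1,1]^p$ be $\cG_S$-measurable, and let $a_S\ge0$, $S\in\cS$, be deterministic weights with sum one. Suppose that $\E h_S=\theta$ and $\Cov(h_{S,j},h_{S',j})\ge0$ whenever $a_S,a_{S'}>0$. Put
\[
\hat\theta=\sum_Sa_Sh_S,\qquad\sigma_j^2=\Var(\hat\theta_j),\qquad a^*=\max_i\sum_{S\ni i}a_S .
\]
The covariance condition holds for one- and multi-sample $U$-statistics and for dissociated exchangeable arrays indexed by sets, since each covariance is then the variance of a conditional expectation. For two samples of sizes $n_1,n_2$ with a kernel $h(X_i,Y_m)$, and for an $n_1\times n_2$ array, equal weights give $a^*=1/\min\{n_1,n_2\}$.

For $t\in[-1,1]^p$, let $\varphi_t$ be the two-sided test built from $\psi_S=a_S(h_S-t)$, with $b_j=\tilde\beta_j=2(2/\eta)^ra^*$ and $L\ge\max\{L_0,\log(2np)\}$. Let $U$ be uniform on $[0,1]$ and independent of the data, and put
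\[
\mathcal C=\{t\in[-1,1]^p:\varphi_t<U\},\qquad \mathcal B(x)=\{t\in[-1,1]^p:|\hat\theta_j-t_j|\le x\sigma_j\text{ for all }j\}.
\]

\begin{corollary}\label{cor:cs}
We always have $\pr(\theta\in\mathcal C)=1-\alpha$. If $\min_j\sigma_j\ge L^{2\kappa}a^*$, then with probability at least $1-CL^{-1/2}$,
\[
\mathcal B(c^\circ-4/L)\subset\mathcal C\subset\mathcal B(c^\circ+4/L),
\]
where $c^\circ$ is the $(1-\alpha)$-quantile of $\max_j|Z_j|/\sigma_j$ for $Z\sim N(0,\Cov(\hat\theta))$.
\end{corollary}

The coordinate projections of $\mathcal C$ are therefore simultaneously valid in every sample, and they have the oracle widths asymptotically. The kernel $h_j(X,Y)=\operatorname{sign}(Y_j-X_j)$ gives an exact solution of the nonparametric Behrens--Fisher problem for $p$ outcomes at once, with ties and unequal shapes allowed. For two-way clustered means, the coverage is exact also in the non-Gaussian regimes of \cite{Me21}. This is consistent with the impossibility result there, because an exact test need not estimate the distribution of $\hat\theta$.

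\begin{rmk}[Sharpness]
A condition comparing $\sigma_j$ with $a^*$ is necessary. Take a dissociated separately exchangeable array with entries in $[-1,1]$, mean $\theta>0$ and $n_1\le n_2$. Replace each row by the constant $-1$, independently with probability $\theta/(1+\theta)$. The new array is of the same type and has mean zero, and the two laws are within $n_1\theta=\theta/a^*$ in total variation. So every test with finite-sample level $\alpha$ has power at most $\alpha+\theta/a^*$. In particular, no such test can detect means of order $\sigma$ when $\sigma=o(a^*)$. For these arrays the threshold in Corollary \ref{cor:cs} is thus optimal up to the power of $L$.
\end{rmk}

\section{Concluding Remarks}\label{sec:end}

For bounded $U$-statistics in any dimension, exact size and the first-order power of the oracle Gaussian test can be had together. The quality of the Gaussian approximation matters only for power.

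The result is a constructive existence theorem and not yet a practical procedure. The exponent $\kappa$ is large, of order $r^3$, and we have not tried to reduce it or $L_0$. The average over pilots is a sum of $2^n$ terms. This last cost is inessential: the proof of Theorem \ref{thm:size} shows that using one random pilot and clipping to $[0,1]$ changes the size by at most $e^{CL}L^{-L}$. It remains open to find the smallest power of $\log p$ for which \eqref{eq:eff} can hold for an exact test.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{SI-\arabic{section}}
\begin{center}{\Large\bf Supplementary Materials I: Proof of Main Results and Subsampling Inequalities}\end{center}

\section{Auxiliary Results}

We use the following published inequalities.
\begin{enumerate}
\item[(F1)] A polynomial $Q$ of degree at most $k$ in independent random signs satisfies $\|Q\|_q\le(q-1)^{k/2}\|Q\|_2$ for $q\ge2$ \cite{Bo70}.
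\item[(F2)] Martingale differences $(D_i)$ satisfy, for $q\ge2$ \cite{Hi90},
\[
\Big\|\sum_iD_i\Big\|_q\le Cq\Big(\Big\|\Big(\sum_i\E[D_i^2\mid\mathcal F_{i-1}]\Big)^{1/2}\Big\|_q+\big\|\max_i|D_i|\big\|_q\Big).
\]
Also, $\|\sum_i\E[V_i\mid\mathcal F_{i-1}]\|_q\le q\|\sum_iV_i\|_q$ for arbitrary $V_i\ge0$ and $q\ge1$ \cite{Ga73}.
\item[(F3)] If $Z\in\R^p$ is centered Gaussian with unit variances, then $\pr(Z\le y+u\one)-\pr(Z\le y)\le u(\sqrt{2\log p}+2)$ for $y\in\R^p$ and $u\ge0$. This is Nazarov's inequality; see \cite{CCK17}.
\item[(F4)] For such $Z$, the function $F(t)=\pr(\max_jZ_j\le t)$ satisfies $\Phi^{-1}(F(t+u))\ge\Phi^{-1}(F(t))+u$ for $u\ge0$, where $\Phi$ is the standard normal distribution function. This is the Gaussian isoperimetric inequality \cite{Bo75} for a $1$-Lipschitz function.
\end{enumerate}
Markov's inequality gives $\pr(|V|>L\|V\|_L)\le L^{-L}$. We call an event \emph{negligible} if its probability is at most $e^{CL}L^{-L}$. By \eqref{eq:L}, a union of $C(np)^C$ events of probability at most $L^{-L}$ is negligible. A variable bounded by $e^{CL}$ contributes at most $L^{-3}$ to an expectation on a negligible event, when $L_0$ is large.

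\begin{lemma}\label{lem:alg}
Let $a,a'$ be arrays of order $r$.
\begin{enumerate}
\item[(i)] For $B\in\cS$, $\sum_{E\supset B}\bar a_E^2\le\beta(a)^2$. Also $\|M(a)\|_F\lesssim N(a)$, $\beta(a)\le2^r\max_i\sum_{S\ni i}|a_S|$, and \eqref{eq:order2} holds.
\item[(ii)] For $u\in\R^\cS$, define the array $a[u]_S=a_S\sum_{\emptyset\ne B\subset S}u_B$. Then $a[u](t)=\sum_Bu_B\overline{a^t}_B$ for $t\in\R^n$, and $N(a[u])=|M(a)u|\le\beta(a)|u|$.
\item[(iii)] For $x,y\in\R^\cS$, $|\sum_{A\cap B=\emptyset}\bar a_{A\cup B}x_Ay_B|\lesssim\beta(a)|x||y|$.
\item[(iv)] For signs $(\epsilon_B)_{B\in\cS}$, define an array of order $2r$ by
\[
G_V=\sum_{S\cup S'=V}a_Sa'_{S'}\sum_{\emptyset\ne B\subset S\cap S'}\epsilon_B .
\]
Then $G(\one)=\sum_B\epsilon_B\bar a_B\bar a'_B$ and $N(G)\lesssim\beta(a)N(a')+N(a)\beta(a')$.
\end{enumerate}
\end{lemma}

In (iv), the choice $(a,a')=(\psi_j,\psi_l)$ and $\epsilon_B=(-1)^{|B|-1}$ gives $G(\one)=\hat\Sigma_{jl}$ and $G(\xi)=\tilde\Sigma_{jl}$. The choice $a=a'=\psi_j$ and $\epsilon_B=1$ gives $G(\one)=N_j^2$ and $G(\xi)=\tilde V_j$.

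The next lemma collects standard facts on Stein's equation and the smooth maximum; compare \cite{CCK13}.

\begin{lemma}\label{lem:stein}
Let $\Gamma$ be positive semidefinite, and define $g$ by \eqref{eq:g} with any $H_y$ in place of $H_c$. Then
\begin{equation}\label{eq:stein}
x\cdot g(x)-\sum_{j,l}\Gamma_{jl}\partial_lg_j(x)=H_y(x)-\E H_y(Z_\Gamma).
\end{equation}
For $0\le m\le r+1$ there are functions $U_{jJ}$, indexed by $j\in[p]$ and $J\in[p]^m$, such that
\[
|\partial_Jg_j(x+z)|\le U_{jJ}(x)\ \text{ whenever }\|z\|_\infty\le L^{-2},\qquad\sum_{j,J}U_{jJ}(x)\lesssim L^{2m+2}.
\]
\end{lemma}

For $J=(j_1,\dots,j_m)\in[p]^m$ with $1\le m\le r$, define $u^J\in\R^\cS$ and an array $Y_{jJ}$ by
\[
u^J_B=\frac{(-1)^{|B|}}{m!}\sum_{(B_1,\dots,B_m)}\prod_{k=1}^m\bar\psi_{B_k,j_k},\qquad Y_{jJ}=\psi_j[u^J].
\]
The sum is over ordered partitions of $B$ into $m$ nonempty sets. By Cauchy--Schwarz, $|u^J|\lesssim\prod_kN_{j_k}$. Hence \eqref{eq:Sigmahat} and Lemma \ref{lem:alg}(ii),(iii) give
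\begin{equation}\label{eq:Y}
Y_{jl}(\one)=-\hat\Sigma_{jl},\qquad N(Y_{jJ})\lesssim\beta_j\prod_kN_{j_k},\qquad |Y_{jJ}(\one)|\lesssim\beta_j\prod_kN_{j_k}\ \text{ if }m\ge2 .
\end{equation}
For the last bound, apply (iii) with $x=u^{(j_1)}$ and $y=u^{(j_2,\dots,j_m)}$.

\begin{lemma}\label{lem:expand}
Let $g$ be as in Lemma \ref{lem:stein}. If $N_j\le2L^2$ and $\beta_j\le R^{-2}$ for all $j$, then for every $v\in\R^n$,
\[
\Big|\sum_Sv_S\psi_S\cdot g(T_{-S})-\psi(v)\cdot g(T)-\sum_{m=1}^r\sum_{j,\,J\in[p]^m}\partial_Jg_j(T)Y_{jJ}(v)\Big|\lesssim L^{4r+4}R^{-2}\max_jN(\psi_j^v).
\]
\end{lemma}

Only the last auxiliary lemma involves the distribution of the data.

\begin{lemma}\label{lem:conc}
Suppose that $\E N_j^2\le L^2$ and $\|\beta_j\|_{2L}\le2L^{-\kappa}$ for all $j$. Then, outside a negligible event, $\max_jN_j\le2L$, $\max_j\beta_j\le R^{-2}$ and $\|\hat\Sigma-\E\hat\Sigma\|_\infty\le L^{-11}$.
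\end{lemma}

\section{Proof of Main Results}

\subsection{Proof of Theorem \ref{thm:size}}

\paragraph{Step 1: the mean.} Fix $I$. The weight $w_S$ vanishes unless $S\cap I=\emptyset$. In that case $g(T_{-S}/s)/s$ is $\cG_{[n]\setminus S}$-measurable, hence independent of $\psi_S$. Since $s_j\ge\Lambda b_j$ and $\sum_j|g_j|\lesssim L^2$,
\begin{equation}\label{eq:crude}
\sum_jb_j|g_j(x)|/s_j\le1\qquad\text{for all }x.
\end{equation}
So the $S$-th term of $\Psi$ has mean at most $w_S\max_j|\E\psi_{S,j}|/b_j$ in absolute value. As $\E_*w_S=1$, part (ii) follows. Inequality \eqref{eq:crude} also gives $|\Psi|\lesssim n^r\le e^{rL}$ for every pilot and every outcome.

\paragraph{Step 2: good pilots.} From now on fix an outcome. Call a pilot \emph{good} if, for all $j,l$ and all $J$ of length at most $r$,
\begin{gather}
\beta_j\le R^{2r+1}\tilde\beta_j,\label{G1}\\
|\tilde\Sigma_{jl}-\hat\Sigma_{jl}|\le R(\beta_jN_l+N_j\beta_l),\qquad|\tilde V_j-N_j^2|\le R\beta_jN_j,\label{G2}\\
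|\psi_j(w)-T_j|\le CL^{r+2}(\sqrt\eta N_j+\beta_j),\qquad N(\psi_j^w)\le CL^{r+1}N_j,\label{G3}\\
|Y_{jJ}(w)-Y_{jJ}(\one)|\le CL^{r+1}\beta_j\prod_kN_{j_k}.\label{G4}
\end{gather}
Each of these inequalities fails with $\pr_*$-probability at most $L^{-L}$. For \eqref{G1}, use Theorem \ref{thm:cert} and Assumption \ref{as}. For \eqref{G2}, use Lemma \ref{lem:alg}(iv) and Lemma \ref{lem:mom}(i) with $K=1/\eta$ and $k=2r$, noting that $CL(\sqrt L/\eta)^{2r}\le R$. For \eqref{G3}, use Lemma \ref{lem:mom}(ii). For \eqref{G4}, use \eqref{eq:Y} and Lemma \ref{lem:mom}(i) with $K=1$. Thus the pilots that are not good form a negligible event, uniformly in the outcome.

For a good pilot, \eqref{G1} gives $\beta_j\le R^{-2}s_j^0$. Then \eqref{G2} gives $N_j^2\le L^4(s_j^0)^2+R^{-1}s_j^0N_j$. Hence
\begin{equation}\label{eq:small}
\beta_j\le R^{-2}s_j^0\le R^{-2}s_j,\qquad N_j\le2L^2s_j^0\le2L^2s_j .
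\end{equation}

\paragraph{Step 3: expansion for a good pilot.} Fix a good pilot. Inequalities \eqref{G1}--\eqref{G4} are homogeneous in each coordinate, so we may divide $\psi_j$ by $s_j$ and assume $s=\one$. By \eqref{eq:small}, Lemma \ref{lem:expand} applies with $v=w$. Subtracting \eqref{eq:stein} at $x=T$ gives
\begin{align*}
|\Psi-(H_c(T)-\alpha)|\lesssim{}&L^2\|\psi(w)-T\|_\infty+L^4\max_{j,l}|Y_{jl}(w)+\Gamma_{jl}|\\
&+L^{2r+2}\max_{j,\ 2\le|J|\le r}|Y_{jJ}(w)|+L^{4r+4}R^{-2}\max_jN(\psi_j^w).
\end{align*}
By \eqref{G3} and \eqref{eq:small}, the first term is $O(L^{r+6}\sqrt\eta+L^{r+4}R^{-2})$. By \eqref{eq:Gamma}, \eqref{eq:Y}, \eqref{G2} and \eqref{G4}, the second is $O(L^{-3}+L^6R^{-1}+L^{r+7}R^{-2})$. By \eqref{eq:Y}, \eqref{G3} and \eqref{G4}, the last two are $O(L^{5r+7}R^{-2})$. Since $\sqrt\eta=L^{-r-9}$ and $R\ge L^{5r+10}$, the total is $O(L^{-3})$.

\paragraph{Step 4: averaging.} Return to the original scale. The other pilots form a negligible event, on which $|\Psi|\le e^{CL}$. Therefore $|\E_*\Psi-(h-\alpha)|\le L^{-2}$, where $h=\E_*H_c(T/s)\in[0,1]$. Now
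\[
\alpha+(1-L^{-1})(h-\alpha)\in\big[\alpha/L,\ 1-(1-\alpha)/L\big],
\]
and this number is within $1/L$ of $h$. Part (i) follows once $L\ge1/\min\{\alpha,1-\alpha\}$. \qed

\subsection{Proof of Theorem \ref{thm:eff}}

We first record two bounds. Since $s_j^2\ge\tilde\Sigma_{jj}$, \eqref{eq:Gamma} gives $\Gamma_{jj}\le2$. By \eqref{eq:H},
\[
\pr(Z_{\Gamma,1}\ge c+1/L)\le\alpha\le\pr(\max_jZ_{\Gamma,j}>c-1/L).
\]
Gaussian tail bounds then give $-C\le c\le1/L+2\sqrt{\log(p/\alpha)}$.

For a good pilot, $|\hat\Sigma_{jl}|\le N_jN_l$, \eqref{G2} and \eqref{eq:small} give $d\le5L^4$, so $\zeta\le L^6$. Also $\tilde\Sigma_{jj},\tilde V_j\le(N_j+R\beta_j)^2$ and $R\beta_j\le\Lambda\tilde\beta_j$. Thus, for a good pilot,
\begin{equation}\label{eq:upper}
|c|\le L/2,\qquad s_j\le L^6(N_j+\Lambda\tilde\beta_j).
\end{equation}

The construction is invariant under rescaling of coordinates, so assume $\sigma_j=1$. Write $\Sigma=\Cov(T)$. Since $\E_*M(\psi_j^\xi)=M(\psi_j)$, Jensen's inequality gives $\beta_j\le\E_*\tilde\beta_j$. Hence $\|\beta_j\|_{2L}\le\rho_j\le L^{-\kappa}$. Also $b_j\le\rho_j\le1$.

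\paragraph{Step 1: Gaussian approximation.} Apply Lemma \ref{lem:conc} to the centered kernels $\psi'_S=\psi_S-\E\psi_S$, whose sum is $W=T-\E T$. This is allowed because $\E N(\psi'_j)^2\le\tau_j^2$ and $\beta(\psi'_j)\le\beta_j+\E\beta_j$. The matrix \eqref{eq:Sigmahat} built from these kernels has mean $\Sigma$.

Let $g$ correspond to $H_y$ and $\Gamma=\Sigma$. Outside a negligible event, Lemma \ref{lem:expand} with $v=\one$, \eqref{eq:Y} and \eqref{eq:stein} give
\[
\Big|\sum_S\psi'_S\cdot g(W_{-S})-\{H_y(W)-\E H_y(Z)\}\Big|\lesssim L^{-3}.
\]
The sum has mean zero and is bounded by $e^{CL}$. Therefore $|\E H_y(W)-\E H_y(Z)|\lesssim L^{-3}$ for all $y$. By \eqref{eq:H} and (F3), $\sup_y|\pr(W\le y)-\pr(Z\le y)|\lesssim L^{-1/2}$.

The same argument applies to $(\psi',-\psi')$, since it uses the dimension only through $\log(2p)\le L$. This proves \eqref{eq:clt}.

\paragraph{Step 2: calibration.} We prove the following deterministic statement. Suppose that
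\begin{equation}\label{eq:data}
\max_jN_j\le3L,\qquad\|\hat\Sigma-\Sigma\|_\infty\le L^{-9},
\end{equation}
and that the pilot is good with $\max_j\Lambda\tilde\beta_j\le1/2$. Then
\begin{equation}\label{eq:calib}
H_c(T/s)=1\{\max_jT_j>c^\circ\}\qquad\text{whenever }|\max_jT_j-c^\circ|\ge4/L .
\end{equation}
Indeed, \eqref{G1} gives $\beta_j\le R^{-2}$. Then \eqref{G2} gives $\|\tilde\Sigma-\Sigma\|_\infty\le2L^{-9}$ and $\tilde V_j\le10L^2$. Hence $s_j^0=\tilde\Sigma_{jj}^{1/2}=1+O(L^{-9})$ and $d\lesssim L^{-9}$. So $\zeta=1$ and $\|\Gamma-\Sigma\|_\infty\lesssim L^{-9}$.

Evaluate \eqref{eq:stein} at an independent $Z\sim N(0,\Sigma)$ and integrate by parts. With $c$ held fixed,
\[
|\E H_c(Z)-\alpha|\lesssim L^4\|\Gamma-\Sigma\|_\infty\lesssim L^{-5}.
\]
By \eqref{eq:H}, the distribution function $F$ of $\max_jZ_j$ satisfies $F(c+1/L)\ge1-\alpha-CL^{-5}$ and $F(c-1/L)\le1-\alpha+CL^{-5}$. Since $F(c^\circ)=1-\alpha$, (F4) gives $|c-c^\circ|\le2/L$. Now \eqref{eq:calib} follows from \eqref{eq:H}, $|c|\le L/2$ and $s_j=1+O(L^{-9})$.

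\paragraph{Step 3: conclusion.} By \eqref{eq:Sigmahat}, $|\E\hat\Sigma_{jl}-\Sigma_{jl}|\le\omega_j\omega_l$. Lemma \ref{lem:conc} therefore shows that, outside a negligible event,
\begin{equation}\label{eq:typical}
\max_jN_j\le2L,\qquad\|\hat\Sigma-\Sigma\|_\infty\le L^{-10}.
\end{equation}
Under the joint law of data and pilot, the event that $\tilde\beta_j>L\rho_j$ for some $j$ is negligible, and $\Lambda L\rho_j\le1/2$. By Theorem \ref{thm:size}(i) and \eqref{eq:calib},
\[
\E|\varphi-\varphi^\circ|\le C/L+\pr\big(|\max_jT_j-c^\circ|<4/L\big).
\]
The last probability is $O(L^{-1/2})$ by \eqref{eq:clt} and (F3), for any value of $\E T$. \qed

\subsection{Proof of Theorem \ref{thm:power}}

Applying \eqref{eq:Sigmahat} to the centered kernels gives $\sigma_j\le\tau_j$. By Markov's inequality, with joint probability at least $1-C/L$ the pilot is good and
\[
T_j\ge\E T_j-L\tau_j,\qquad N_j\le L\tau_j,\qquad\tilde\beta_j\le L\rho_j .
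\]
The bounds \eqref{eq:upper} were derived without \eqref{eq:reg}. On this event they give $s_j\le L^7\Lambda(\tau_j+\rho_j)$, so $T_j/s_j\ge L\ge c+1/L$. Thus $H_c(T/s)=1$, and Theorem \ref{thm:size}(i) completes the proof. \qed

\section{Proof of Auxiliary Results}

\subsection{Proof of Lemma \ref{lem:alg}}

(i) Column $B$ of $M(a)$ contains $\bar a_E$ for every $E\supset B$ in $\cS$, which gives the first bound. A set $E\in\cS$ is the union of at most $3^r$ pairs, which gives the second. Row $A$ has absolute sum at most $2^r\sum_{S\supset A}|a_S|$, and $M(a)$ is symmetric, which gives the third.

For \eqref{eq:order2}, split the indices into singletons and pairs. The diagonal blocks of $M(a)$ are $\diag(\bar a_{\{i\}})+\mathsf A$ and $\diag(a_{\{i,m\}})$. The off-diagonal block maps $v$ to $(a_{\{i,m\}}(v_i+v_m))_{i<m}$, so its squared norm is at most $2\max_i\sum_ma_{\{i,m\}}^2\le2\|\mathsf A\|_\op^2$.

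(ii) Exchanging sums gives the formula for $a[u](t)$, and $\overline{a[u]}_E=\sum_Bu_B\bar a_{B\cup E}$.

(iii) The sum over all pairs $(A,B)$ is at most $\beta(a)|x||y|$ in absolute value. By Cauchy--Schwarz and (i), the intersecting pairs contribute at most
\[
\sum_i\sum_{A,B\ni i}|\bar a_{A\cup B}x_Ay_B|\le3^{r/2}\beta(a)\sum_i\Big(\sum_{A\ni i}x_A^2\Big)^{1/2}\Big(\sum_{B\ni i}y_B^2\Big)^{1/2}\le3^{r/2}r\,\beta(a)|x||y| .
\]

(iv) Expand $1\{E\subset S\cup S'\}=\prod_{i\in E}(1_{i\in S}+1_{i\in S'}-1_{i\in S}1_{i\in S'})$ to obtain
\[
\bar G_E=\sum_{E_1\cup E_2=E}(-1)^{|E_1\cap E_2|}Q_{E_1E_2},\qquad Q_{E_1E_2}=\sum_{B\in\cS}\epsilon_B\bar a_{B\cup E_1}\bar a'_{B\cup E_2}.
\]
The case $E=\emptyset$ is the formula for $G(\one)$. The entries with $E_1,E_2\ne\emptyset$ form the matrix $M(a)\diag(\epsilon)M(a')$, whose Frobenius norm is $O(\beta(a)N(a'))$ by (i). The entries with $E_2=\emptyset\ne E_1$ form the vector $M(a)(\epsilon_B\bar a'_B)_B$, of norm at most $\beta(a)N(a')$. The case $E_1=\emptyset\ne E_2$ is symmetric. Each nonzero $\bar G_E$ has at most $3^{2r}$ terms, so Cauchy--Schwarz finishes the proof. \qed

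\subsection{Proof of Lemma \ref{lem:mom}}

(i) By \eqref{eq:taylor}, $a(t)-a(\one)$ is affine in each $t_i-1$. A centered variable in $[-K,K]$ is dominated in convex order by $K$ times a random sign. Make this replacement one coordinate at a time and apply (F1).

(ii) We have $|w_i-1|\le1$ and $\E_*(w_i-1)^2\le2\eta$. By \eqref{eq:taylor}, $a(w)-a(\one)$ is the sum of the martingale differences $(w_i-1)Q_i$, where
\[
Q_i=\sum_{B:\max B=i}\bar a_B\prod_{m\in B\setminus\{i\}}(w_m-1).
\]
Put $\nu_i^2=\sum_{B:\max B=i}\bar a_B^2$. The argument for (i) gives $\|Q_i\|_{*,L}\le L^{r/2}\nu_i$. Moreover $\sum_i\nu_i^2=N(a)^2$ and $\nu_i\le\beta(a)$. The first bound follows from (F2), Minkowski's inequality in $L^{L/2}$, and $\|\max_i|Q_i|\|_{*,L}\le n^{1/L}\max_i\|Q_i\|_{*,L}$.

For the second, let $\delta_B$ be the coordinate vectors of $\R^\cS$. By (i) and Lemma \ref{lem:alg}(ii), $\|\overline{a^w}_B\|_{*,L}\le|\bar a_B|+L^{r/2}|M(a)\delta_B|$. Sum the squares, and use Minkowski's inequality and $\|M(a)\|_F\lesssim N(a)$. \qed

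\subsection{Proof of Theorem \ref{thm:cert}}

For an array $f$ of order $r$, put $N_+(f)^2=f(\one)^2+N(f)^2=\sum_E\bar f_E^2$.

\paragraph{Step 1.} We show that there is a set $B$ with $|B|\le r$ such that
\begin{equation}\label{eq:smallball}
\pr_*\big\{N_+(f)>CR^{2r}N_+(f^{\xi^B})\big\}\le L^{-L}.
\end{equation}
For $|B|\le k\le r$ let $\nu(B,k)^2=\sum_{E\supset B,\,|E|=k}\bar f_E^2$. Choose $(B,k)$ to maximize $R^{|B|+k}\nu(B,k)$, and write $\nu=\nu(B,k)$. Then $N_+(f)\lesssim R^{2r}\nu$, so we may assume $\nu>0$.

Below, $E$ ranges over the $k$-element supersets of $B$, and $u_E=\bar f_E/\nu$. Consider
\[
Q(\xi)=\sum_Eu_E\overline{f^{\xi^B}}_E=\sum_Eu_E\sum_{S\supset E}f_S\,\xi_{S\setminus B}.
\]
This is the polynomial of an array $Q$ of order $r$, and $Q(\one)=\nu$. We have $\bar Q_A=\sum_Eu_E\bar f_{E\cup A}$ if $A\cap B=\emptyset$, and $\bar Q_A=0$ otherwise. For nonempty $A$ disjoint from $B$, split this sum according to whether $A\subset E$.

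The matrix $(\bar f_{E\cup A}1\{A\not\subset E\})_{A,E}$ involves only supersets of $B$ with more than $k$ elements, each a bounded number of times. By maximality its Frobenius norm is $O(\nu/R)$. For the remaining terms, Cauchy--Schwarz and maximality give
\[
\sum_A\Big(\sum_{E\supset A}u_E\bar f_E\Big)^2\le\sum_{A:|A\cup B|\le k}\nu(B\cup A,k)^2\sum_{E\supset A}u_E^2\le2^r\nu^2/R^2 .
\]
Hence $N(Q)\lesssim\nu/R$. By Lemma \ref{lem:mom}(i), except with probability $L^{-L}$,
\[
|Q(\xi)-\nu|\le CL(\sqrt L/\eta)^r\nu/R\le\nu/2 .
\]
Since $|Q(\xi)|\le N_+(f^{\xi^B})$, this proves \eqref{eq:smallball}.

\paragraph{Step 2.} Choose a unit vector $v\in\R^\cS$ with $|v^\top M(a)v|=\beta(a)$. For $E\in\cS$ put $u_E=\sum_{A\cup A'=E}v_Av_{A'}$, so that $|u|\lesssim1$. Let $f=a[u]$.

For any $t\in\R^n$ we have $f^t=a^t[u]$. Lemma \ref{lem:alg}(ii) then gives $f^t(\one)=v^\top M(a^t)v$ and $N(f^t)\lesssim\beta(a^t)$. Therefore $N_+(f)\ge\beta(a)$ and $N_+(f^t)\lesssim\beta(a^t)$. Insert these bounds, with $t=\xi^B$, in \eqref{eq:smallball}, and absorb the constant in one factor $R$. \qed

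\subsection{Proof of Lemma \ref{lem:stein}}

Write $x_t=tx+\sqrt{1-t^2}Z_\Gamma$. Gaussian integration by parts gives
\[
\frac d{dt}\E H_y(x_t)=x\cdot\E\nabla H_y(x_t)-t\sum_{j,l}\Gamma_{jl}\E\,\partial_{jl}H_y(x_t).
\]
Integrating over $(0,1)$ proves \eqref{eq:stein}.

Let $\lambda_j(x)=e^{L^2(x_j-y_j)}/\sum_le^{L^2(x_l-y_l)}$. The argument of $\chi$ in $H_y$ has gradient $L\lambda$, and $\partial_l\lambda_j=L^2(1\{j=l\}\lambda_j-\lambda_j\lambda_l)$. By induction, for $1\le k\le r+2$,
\[
|\partial_{j_1\cdots j_k}H_y(x)|\lesssim L^{2k}\sum_{\mathcal P}\prod_{D\in\mathcal P}\lambda_{j(D)}(x).
\]
Here $\mathcal P$ runs over the partitions of $[k]$ such that $i\mapsto j_i$ has a constant value $j(D)$ on each block $D$. For a fixed partition, the products sum to one over the admissible indices. Also $\lambda_j(x+z)\le e^2\lambda_j(x)$ when $\|z\|_\infty\le L^{-2}$. Define $U_{jJ}(x)$ by evaluating a constant multiple of this majorant at $x_t$ and integrating over $t$ and $Z_\Gamma$. \qed

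\subsection{Proof of Lemma \ref{lem:expand}}

For $B\in\cS$ and $t\in[0,1]^B$, extend $t$ by ones outside $B$, and put
\[
D_B=\int_{[0,1]^B}\partial_B\big[g(\psi(t))\big]\,dt,\qquad D_\emptyset=g(T),
\]
where $\partial_B=\prod_{i\in B}\partial/\partial t_i$. The statistic $T_{-S}$ is the value of $\psi(t)$ at the indicator of $[n]\setminus S$. Applying the fundamental theorem of calculus in each coordinate gives $g(T_{-S})=\sum_{B\subset S}(-1)^{|B|}D_B$. Hence
\begin{equation}\label{eq:ie}
\sum_Sv_S\psi_S\cdot g(T_{-S})=\psi(v)\cdot g(T)+\sum_{B\in\cS}(-1)^{|B|}\,\overline{\psi^v}_B\cdot D_B .
\end{equation}
By the chain rule,
\[
\partial_B[g_j(\psi(t))]=\sum_{m=1}^{r}\frac1{m!}\sum_{(B_1,\dots,B_m)}\sum_{J\in[p]^m}\partial_Jg_j(\psi(t))\prod_{k=1}^m\partial_{B_k}\psi_{j_k}(t),
\]
with a sum over ordered partitions of $B$. By \eqref{eq:taylor},
\[
|\psi_l(t)-T_l|\le\sum_{\emptyset\ne E\subset B}|\bar\psi_{E,l}|,\qquad
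|\partial_{B_k}\psi_l(t)-\bar\psi_{B_k,l}|\le\sum_{B_k\subsetneq E\subset B}|\bar\psi_{E,l}| .
\]
In particular, $\|\psi(t)-T\|_\infty\le2^rR^{-2}\le L^{-2}$.

Replace $\partial_Jg_j(\psi(t))$ by $\partial_Jg_j(T)$, and each $\partial_{B_k}\psi_{j_k}(t)$ by $\bar\psi_{B_k,j_k}$. The main terms, inserted in \eqref{eq:ie}, give $\sum_{m,j,J}\partial_Jg_j(T)Y_{jJ}(v)$.

The first replacement produces one extra factor, indexed by a nonempty subset of $B$. The second strictly enlarges at least one block. In both cases the sets indexing the factors cover $B$ and are not pairwise disjoint. By Lemma \ref{lem:stein} and the mean value theorem, the error in $D_{B,j}$ is therefore at most
\[
C\sum_{m=2}^{r+1}\sum_{J\in[p]^m}U_{jJ}(T)\,z_B^J,\qquad z^J_B=\sum_{(E_1,\dots,E_m)}\prod_{k=1}^m|\bar\psi_{E_k,j_k}|,
\]
where the last sum is over such overlapping covers of $B$ by nonempty sets.

For fixed $E\in\cS$, Lemma \ref{lem:alg}(i) gives $\sum_{E'\cap E\ne\emptyset}\bar\psi_{E',l}^2\le r\beta_l^2$. Each $z^J_B$ has a bounded number of terms, and each cover determines $B$. Hence
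\[
\sum_B(z_B^J)^2\lesssim R^{-4}(2L^2)^{2(m-1)},\qquad\text{so}\qquad|z^J|\lesssim R^{-2}L^{2r}.
\]
Apply Cauchy--Schwarz to the sum over $B$ in \eqref{eq:ie}, and use $\sum_{j,J}U_{jJ}(T)\lesssim L^{2r+4}$. \qed

\subsection{Proof of Lemma \ref{lem:conc}}

Let $G$ be one of the arrays described after Lemma \ref{lem:alg}. The variable $G(\one)-\bar G_{\{i\}}=\sum_{V\not\ni i}G_V$ does not depend on any $X_A$ with $A\ni i$. So the martingale differences of $G(\one)$ along $(\cG_{[i]})_i$ are
\[
D_i=\E[\bar G_{\{i\}}\mid\cG_{[i]}]-\E[\bar G_{\{i\}}\mid\cG_{[i-1]}].
\]
They satisfy $\E[D_i^2\mid\cG_{[i-1]}]\le\E[\bar G_{\{i\}}^2\mid\cG_{[i-1]}]$ and $|D_i|\le2\max_{0\le k\le n}\E[N(G)\mid\cG_{[k]}]$. Both parts of (F2) and Doob's inequality give
\[
\|G(\one)-\E G(\one)\|_L\lesssim L^{3/2}\|N(G)\|_L\lesssim L^{3/2-\kappa}\max_j\|N_j\|_{2L},
\]
where the last step uses Lemma \ref{lem:alg}(iv) and Cauchy--Schwarz.

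Let $x=\max_j\|N_j\|_{2L}$, which is finite. Taking $G(\one)=N_j^2$ gives $x^2\le L^2+CL^{3/2-\kappa}x$, so $x\le2L$. Hence, outside a negligible event, all $N_j^2$ and $\hat\Sigma_{jl}$ are within $CL^{7/2-\kappa}$ of their means, and $\beta_j\le2L^{1-\kappa}$ for all $j$. Since $L^\kappa=L^9R^{2r+3}$, the claims follow. \qed

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{SII-\arabic{section}}
\begin{center}{\Large\bf Supplementary Materials II: Proof for Applications}\end{center}

\section{Proof of Corollary \ref{cor:iv}}

Drop the index $j$, and let $\Pi'=\Pi-\diag(\Pi_{ii})$. Then $\|\Pi'\|_\op\le1$ and $\sum_m(\Pi'_{im})^2\le\Pi_{ii}\le1$.

(i) Let $t=\xi^B$ with $|B|\le2$. The matrix of the array $\psi^t$ is $\diag(t_iX_i)\Pi'\diag(t_ie_i)$ plus its transpose, so it has norm at most $2\eta^{-2}$. Its $i$-th row sum is
\[
t_i\Big(X_i\sum_m\Pi'_{im}t_me_m+e_i\sum_m\Pi'_{im}t_mX_m\Big).
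\]
Replacing $t_m$ by $\xi_m$ in the two sums changes this by at most $4\eta^{-2}$. Thus \eqref{eq:order2} gives Assumption \ref{as}. Since $\E e_i=\Delta\gamma_i$, we have $\E\psi_{\{i,m\}}=2\Delta\Pi_{im}\gamma_i\gamma_m$, which vanishes under the null. Theorem \ref{thm:size} applies.

(ii) We verify \eqref{eq:reg}. Note that $\sum_m\Pi'_{im}\gamma_m=(1-\Pi_{ii})\gamma_i$. So the sums in $\tilde\beta$ have joint means bounded by one. Hoeffding's inequality and $\log n\le L$ give $\rho\lesssim\eta^{-2}\sqrt L$. The same identity gives
\[
\E\bar\psi_{\{i\}}^2\le4\Pi_{ii}+4\gamma_i^2,\qquad \E\psi_{\{i,m\}}^2\le4\Pi_{im}^2,\qquad\E\bar\psi_{\{i\}}=2\Delta(1-\Pi_{ii})\gamma_i^2 .
\]
Hence $\tau^2\lesssim K+\mu^2$. Using $2\gamma_i^2\gamma_m^2\le\gamma_i^4+\gamma_m^4$, we also get $\omega^2\lesssim\Delta^2\sum_i\gamma_i^4$.

With $v_i=e_i-\E e_i$, the Hoeffding decomposition is
\[
T-\E T=\sum_i(1-\Pi_{ii})\gamma_i(v_i+\Delta\varepsilon_i)+\sum_{i<m}\Pi_{im}(\varepsilon_iv_m+\varepsilon_mv_i).
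\]
The first sum has variance at least $c_0^3\mu^2$. The second has variance at least
\[
2c_0^2\sum_{i<m}\Pi_{im}^2=c_0^2\sum_i\Pi_{ii}(1-\Pi_{ii})\ge c_0^3K .
\]
So $\sigma^2\ge c_0^3(K+\mu^2)$. Since $\eta^{-2}\sqrt L\le L^{\kappa/4}$, condition \eqref{eq:reg} holds for large $L$, and Theorem \ref{thm:eff} applies. \qed

\section{Proof of Corollary \ref{cor:cs}}

Assumption \ref{as} holds for every $t$ by Remark \ref{rmk:choice}. Theorem \ref{thm:size} gives $\pr(\theta\in\mathcal C)=1-\E\varphi_\theta=1-\alpha$.

Now assume $\min_j\sigma_j\ge L^{2\kappa}a^*$. We have $N(a)^2\le a^*\sum_{B\in\cS}\bar a_B\le2^ra^*$. At $t=\theta$ we have $\sigma_j\le\tau_j\le2N(a)$. Thus $N(a)^2\lesssim L^{-2\kappa}N(a)$, that is, $N(a)\lesssim L^{-2\kappa}$.

Divide coordinate $j$ by $\sigma_j$. Then $\tilde\beta_j\le L^{-\kappa}$, and \eqref{eq:reg} holds at $t=\theta$ by \eqref{eq:tau}. By \eqref{eq:typical} and \eqref{eq:clt}, the following event has probability at least $1-CL^{-1/2}$:
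\[
\max_jN_j(\theta)\le2L,\quad\|\hat\Sigma(\theta)-\Sigma\|_\infty\le L^{-10},\quad\|T(\theta)\|_\infty\le L,\quad 3/L<U<1-3/L .
\]
Work on this event. For any $t$, put $z_j=|t_j-\theta_j|/\sigma_j$. The arrays $\psi_j(t)$ and $\psi_j(\theta)$ differ by $\pm z_ja$. Hence
\[
N_j(t)\le2L+z_jN(a),\qquad|\hat\Sigma_{jl}(t)-\hat\Sigma_{jl}(\theta)|\le2L(z_j+z_l)N(a)+z_jz_lN(a)^2 .
\]
If $\max_jz_j\le L^{10}$, then \eqref{eq:data} holds at $t$, and \eqref{eq:calib} applies to every good pilot.

If instead $z_j>L^{10}$ for some $j$, then $|T_j(t)|\ge z_j-L$, so $t\notin\mathcal B(c^\circ+4/L)$. For every good pilot, \eqref{eq:upper} gives $s_j\le L^6(2L+z_jN(a)+1)$. Thus $|T_j(t)|/s_j\ge L$ and $H_c(T/s)=1$.

In both cases Theorem \ref{thm:size}(i) gives $\varphi_t\le3/L$ for $t\in\mathcal B(c^\circ-4/L)$, and $\varphi_t\ge1-3/L$ for $t\notin\mathcal B(c^\circ+4/L)$. These bounds hold for all $t$ at once, because the bound on the probability of a pilot that is not good is uniform in the array. The two inclusions follow. \qed

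\end{document}
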